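\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\title[Longest linear extensions]{Longest linear extensions\\ in second order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\om}{\omega}
\newcommand{\set}[2]{\{\,#1\mid #2\,\}}
\newcommand{\conc}{{{}^\smallfrown}}
\newcommand{\nsum}{\mathbin{\#}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\res}{{\restriction}}
\newcommand{\red}{\trianglelefteq}
\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\ATR}{\ensuremath{\mathsf{ATR}_0}}
\newcommand{\SAC}{\ensuremath{\Sigma^1_1\text{-}\mathsf{AC}_0}}
\newcommand{\MLE}{\ensuremath{\mathsf{MLE}}}
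\newcommand{\ULE}{\ensuremath{\mathsf{ULE}}}
\newcommand{\LLE}{\ensuremath{\mathsf{LLE}}}
\newcommand{\HYP}{\ensuremath{\mathrm{HYP}}}

\begin{document}

\begin{abstract}
Marcone and Shore proved that \ATR\ is equivalent to the existence, for every
well partial order, of a linear extension into which all the others embed. We
show that the existence of a linear extension such that no other is strictly
longer is equivalent over \RCA\ to \SAC. In this form the theorem of de Jongh
and Parikh is a theorem of hyperarithmetic analysis. We also show that \ATR\
already follows from the existence of an extension which has no other strictly
above it under embeddability.
\end{abstract}

\maketitle

\section{Introduction}

A partial order $P$ is a \emph{wpo} (well partial order) when it has no
\emph{bad sequence}, that is, no infinite sequence $(x_i)$ such that
$x_i\nleq_P x_j$ whenever $i<j$. The linear extensions of a wpo are
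well-orders. The basic fact about their lengths is due to de Jongh and Parikh
(\cite{JP}; see \cite{KT,BG} for other proofs).

\begin{theorem}\label{dJP}
Among the order types of the linear extensions of a wpo there is a largest one.
\end{theorem}

This paper is about the axioms needed to prove Theorem \ref{dJP} for countable
wpo's. Our reference for reverse mathematics and for the systems \RCA, \ACA,
\SAC\ and \ATR\ is \cite{Sim}. Below \ATR\ two well-orders need not be
comparable, so the word ``largest'' can be read in several ways. Write
$L\preceq M$ when the linear order $L$ embeds into the linear order $M$.

\begin{definition}\label{three}
Let $Q$ be a linear extension of $P$, and let $R$ range over the linear
extensions of $P$. We say that $Q$ is
\begin{itemize}
\item \emph{maximal} if $R\preceq Q$ for every $R$;
\item \emph{undominated} if $Q\preceq R$ implies $R\preceq Q$ for every $R$;
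\item \emph{longest} if $Q+1\npreceq R$ for every $R$.
\end{itemize}
\MLE, \ULE\ and \LLE\ state that every wpo has, respectively, a maximal, an
undominated and a longest linear extension.
\end{definition}

\RCA\ proves $\MLE\to\ULE\to\LLE$, and in \ATR\ the three notions coincide.
The first of them was studied by Marcone and Shore (\cite[Theorem 1.5]{MS}).

\begin{theorem}\label{MSthm}
\RCA\ proves that \ATR, \MLE, and the restriction of \MLE\ to disjoint unions
of two linear orders are equivalent.
\end{theorem}

Their proof of \MLE\ uses ranks of trees and Cantor normal forms. Their
reversal uses only the fact that two given linear extensions embed into a
common one. This leaves open whether \ATR\ is needed to attain the supremum in
Theorem \ref{dJP}, or only to compare well-orders. Our main result gives the
exact strength of attaining the supremum.

\begin{theorem}\label{main}
\RCA\ proves the equivalence of:
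\begin{enumerate}
\item \SAC;
\item \LLE;
\item \LLE\ for disjoint unions of finitely many linear orders.
\end{enumerate}
In the presence of $\Sigma^1_1$ induction, and so in $\om$-models, two linear
orders suffice in \textup{(3)}.
\end{theorem}

\SAC\ is much weaker than \ATR: it holds in the $\om$-model \HYP\ of the
hyperarithmetic sets, and it is conservative over \ACA\ for $\Pi^1_2$ sentences
(\cite[\S VIII.4 and \S IX.4]{Sim}). Thus $(1)\Rightarrow(2)$ strengthens the
forward direction of Theorem \ref{MSthm}, which follows from it by a single
use of the comparability of well-orders. Our second result strengthens the
reversal in two ways.

\begin{theorem}\label{second}
\RCA\ proves the equivalence of:
\begin{enumerate}
\item \ATR;
\item \ULE;
\item \ULE\ for wpo's which are the union of two chains;
\item \MLE\ for disjoint unions of two copies of the same linear order.
\end{enumerate}
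\end{theorem}

By Theorem \ref{main}, \LLE\ is a \emph{theorem of hyperarithmetic analysis}:
for every $X$, its least $\om$-model containing $X$ consists of the sets
hyperarithmetic in $X$. Montalb\'an (\cite{Mon06}) found the first such theorem
in ordinary mathematics, Jullien's indecomposability theorem, and Neeman
(\cite{Nee}) showed that its reversal to weak $\Sigma^1_1$ choice needs extra
induction. Barnes, Goh and Shore (\cite{BGS}) found further examples among
Halin's ray theorems, some of them equivalent to \SAC\ plus $\Sigma^1_1$
induction. The equivalence of \LLE\ with \SAC\ needs no induction beyond that
of \RCA.

The other work closest to ours is \cite{Mon07}, where Montalb\'an deduces from
Theorem \ref{dJP} that every computable wpo has a computable maximal linear
extension. We take from it the idea of cutting the wpo into finitely many
layers and ordering each layer by a fixed algorithm. Our argument does not
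assume Theorem \ref{dJP} and assigns no ordinals. It treats embeddings between
linear extensions as maps of the wpo to itself, and studies their orbits in the
compact space of ideals (for this space see \cite{PS}).

The paper is arranged as follows. Section \ref{s:prel} collects the facts about
orders that we need. Section \ref{s:forward} proves \LLE\ in \SAC. The reversal
reaches \ACA\ in Section \ref{s:ACA} and \SAC\ in Section \ref{s:AC}. Theorem
\ref{second} is proved in Section \ref{s:ATR}. Section \ref{s:chains} shows
that the forward direction of Theorem \ref{main} has no analogue for chains,
and lists what we leave open.

\section{Orders and embeddings in second order arithmetic}\label{s:prel}

We formalize orders as in \cite[\S2]{MS}, and use the same letter for an order
and its domain. A \emph{well-order} is a linear order without descending
sequences. The product $L\cdot M$ consists of $M$ copies of $L$. We write
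$\oplus$ for disjoint union, and a \emph{shuffle} of $L$ and $M$ is a linear
extension of $L\oplus M$. The last point of $L+1$ is called $\infty$. For
subsets $S,T$ of a linear order, $S\le^*T$ means that every element of $S$ is
less than or equal to some element of $T$. This relation is a total preorder.

\RCA\ proves that linear extensions of wpo's are well-orders (\cite{CMS}). It
also proves that $L+1\npreceq L$ for every well-order $L$, since the orbit of
$\infty$ under an embedding would be descending. Hence, in \RCA, a maximal
extension of a wpo is undominated and an undominated one is longest.

The following facts are known: see \cite[\S V.6]{Sim} and \cite{FH} for (a),
\cite{Shore} for (b), and \cite[Theorem V.5.1]{Sim} for (c).

\begin{theorem}\label{known}
Over \ACA, each of the following is equivalent to \ATR:
\begin{enumerate}
\item[(a)] for all well-orders $L$ and $M$, either $L\preceq M$ or
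$M+1\preceq L$;
\item[(b)] every sequence $(I_n)$ of well-orders has $I_m\preceq I_n$ for some
$m\ne n$;
\item[(c)] $\Sigma^1_1$ separation: if $\varphi_0(n)$ and $\varphi_1(n)$ are
$\Sigma^1_1$ formulas which never hold together, then some set contains every
$n$ satisfying $\varphi_0$ and no $n$ satisfying $\varphi_1$.
\end{enumerate}
\end{theorem}

By (a), in \ATR\ a longest extension of a wpo is maximal.

\SAC\ is \ACA\ together with the scheme
$\forall n\,\exists X\,\varphi(n,X)\to\exists Y\,\forall n\,\varphi(n,Y_n)$
for $\Sigma^1_1$ formulas $\varphi$. It is provable in \ATR\
(\cite[Theorem V.8.3]{Sim}). By the normal form theorem
(\cite[Lemma V.1.4]{Sim}), over \ACA\ the scheme is equivalent to the following
statement: if each tree in a sequence $(T_n)$ has a path, then there is a
sequence $(Z_n)$ with $Z_n$ a path through $T_n$.

A map $f$ from a linear order $L$ to a partial order $P$ is a
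\emph{quasi-embedding} if $f(x)\le_P f(y)$ implies $x\le_L y$.

\begin{lemma}\label{quasi}
\ACA\ proves that a linear extension $Q$ of a wpo $P$ fails to be longest if
and only if there is a quasi-embedding of $Q+1$ into $P$.
\end{lemma}
\begin{proof}
An embedding into a linear extension of $P$ is a quasi-embedding into $P$.
Conversely, let $f:Q+1\to P$ be a quasi-embedding. For $p\in P$ let $h(p)$ be
the least $x\in Q+1$ with $p\le_P f(x)$, or a new largest value if there is no
such $x$. Then $h$ is weakly increasing and $h(f(x))=x$. Order $P$ by the value
of $h$, breaking ties by $Q$. This is a linear extension of $P$, and $f$ embeds
$Q+1$ into it.
\end{proof}

The order $\om^X$ consists of the finite nonincreasing sequences from $X$,
compared lexicographically. \ACA\ proves that it is a well-order when $X$ is
(\cite{Hirst}). Merging two sequences gives the natural sum $a\nsum b$, which
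is strictly increasing in each argument.

\begin{lemma}\label{exp}
\ACA\ proves the following for well-orders $X$ and $Y$.
\begin{enumerate}
\item[(a)] $X\preceq Y$ if and only if $\om^X\preceq\om^Y$.
\item[(b)] $\om^X\cdot\om\cong\om^{X+1}$. In particular $X+1\preceq Y$ implies
$\om^X+1\preceq\om^Y$.
\item[(c)] $\om^X$ embeds into each of its nonempty final segments. If it
embeds into a finite sum of linear orders, it embeds into one of the summands.
\end{enumerate}
\end{lemma}
\begin{proof}
The forward direction of (a) is obtained, uniformly, by applying the embedding
to each entry. The converse is due to Hirst (\cite{Hirst}; see
\cite[Theorem 5.2]{MS}). For (b), count the occurrences of $\infty$. For (c),
use $b\mapsto a\nsum b$ with $a$ in the final segment, and then consider the
last summand which meets the range of the embedding.
\end{proof}

\begin{lemma}\label{absorb}
\ACA\ proves the following. Let $S$ be a shuffle of the well-orders $A$ and
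$B$, and suppose $B+1\preceq\om^X$. Suppose also that either
$A+1\preceq\om^X$, or $A\preceq\om^X$ and $A$ is cofinal in $S$. Then
$S\preceq\om^X$.
\end{lemma}
\begin{proof}
For $p\in S$ let $\alpha(p)$ be the least $a\in A$ with $p\le_S a$, or $\infty$
if there is none. Define $\beta(p)\in B+1$ in the same way. When $A$ is
cofinal, $\alpha$ never takes the value $\infty$. If $p<_Sq$ then
$\alpha(p)\le\alpha(q)$ and $\beta(p)\le\beta(q)$. The first inequality is
strict when $p\in A$, and the second when $p\in B$. So, if $g$ and $h$ are the
given embeddings, $p\mapsto g(\alpha(p))\nsum h(\beta(p))$ is an embedding.
\end{proof}

\section{\SAC\ proves \LLE}\label{s:forward}

We will attach to each wpo a countable list of linear extensions, and prove in
\ACA\ that there is no sequence of witnesses showing that none of them is
longest. Choice enters only at the end, to collect these witnesses.

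Until Theorem \ref{forward} we work in \ACA\ with a wpo $P$. Let
$\up q=\set{x\in P}{q\le_Px}$ be the \emph{cone} of $q$, and let $\dn S$ be the
downward closure of $S\subseteq P$. A \emph{downset} is a downward closed
subset of $P$. Since $P$ is a wpo, the complement of a downset is a finite
union of cones, and there is no strictly decreasing sequence of downsets (see
\cite[\S2]{Marcone}). Hence downsets are coded by numbers, and every nonempty
arithmetical family of downsets has a minimal member. A subset of $P$ is
\emph{constructible} if it is a finite Boolean combination of cones. These
sets, which include the downsets, are also coded by numbers.

\begin{lemma}\label{homog}
Let $D$ be a downset, $q\in D$, and $F\subseteq P$ finite. There is
$p\in D\cap\up q$ such that all elements of $D\cap\up p$ lie above exactly the
same members of $F$.
\end{lemma}
\begin{proof}
Take $p\in D\cap\up q$ above as many members of $F$ as possible.
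\end{proof}

\begin{definition}
A map $f:P\to P$ is \emph{separating} if for every constructible $U$ there is a
constructible $V$ with $U=f^{-1}(V)$.

Given a sequence $(f_i)$ of separating maps, let $G$ be the family of their
finite compositions, including the identity, indexed by finite words. For
constructible $U$ and $V$ we write $U\red V$ if
$U\subseteq\bigcup_{g\in H}g^{-1}(V)$ for some finite $H\subseteq G$. A downset
$E$ is \emph{recurrent} if $E\subseteq\dn f_i(E)$ for every $i$.
\end{definition}

All these notions are arithmetical. Every member of $G$ is separating, by
induction on the length of its word, and $\red$ is transitive. The union of all
recurrent downsets exists and is recurrent. The next lemma says that this union
is large.

\begin{lemma}\label{key}
Let $(f_i)$ be a sequence of separating maps and let $E^*$ be the largest
recurrent downset. Then $P\red E^*$.
\end{lemma}
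\begin{proof}
Let $D$ be a minimal downset with $P\red D$, and let the finite set
$H\subseteq G$ witness this. It suffices to show that each $p\in D$ belongs to
a recurrent downset.

By Lemma \ref{homog} there is a sequence $p\le_Pp_0\le_Pp_1\le_P\cdots$ in $D$
such that all elements of $D\cap\up p_m$ lie above the same members of
$P\cap\{0,\dots,m\}$. Let $I=\dn\set{p_m}{m\in\N}$. List $G$ as
$g_0,g_1,\dots$. By minimality, $P\red D\setminus\up p_m$ fails for each $m$.
So we can choose $x_m\in P$ such that
\begin{equation}\label{avoid}
g_j(x_m)\notin D\setminus\up p_m\qquad\text{for all }j\le m.
\end{equation}
By the sequential compactness of $2^\N$, which is provable in \ACA, there is an
infinite set $M$ such that, for all $g\in G$ and $q\in P$, the truth value of
$q\le_Pg(x_m)$ is the same for all but finitely many $m\in M$. In this proof
``eventually'' means ``for all but finitely many $m\in M$''. For each
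$g\in G$ and each constructible $U$, the point $g(x_m)$ is eventually inside
$U$ or eventually outside $U$. Define the downsets
\[
J_g=\set{q\in P}{\text{eventually }q\le_Pg(x_m)},
\]
and write $g\sim h$ when $J_g=J_h$. Equivalently, $g(x_m)$ and $h(x_m)$ are
eventually inside the same constructible sets. We note three facts.
\begin{enumerate}
\item Eventually $g(x_m)\in J_g$.

Indeed $P\setminus J_g$ is a finite union of cones $\up q$ with $q\notin J_g$,
and $g(x_m)$ is eventually outside each of them.
\item If $f\in G$ and $fg\sim fh$, then $g\sim h$.

Indeed each constructible $U$ is $f^{-1}(V)$ for a constructible $V$, and
$g(x_m)\in U$ if and only if $fg(x_m)\in V$. The same holds for $h$.
\item For each $g\in G$ there is $w\in H$ with $J_{wg}=I$.

Indeed some $w\in H$ satisfies $wg(x_m)\in D$ for infinitely many $m\in M$, and
hence eventually. By \eqref{avoid}, eventually $wg(x_m)\in D\cap\up p_m$. So
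for each $q\in P$, eventually $q\le_Pwg(x_m)$ is equivalent to $q\le_Pp_m$.
\end{enumerate}
By (2), two members of $G$ which have the same $w$ in (3) are equivalent. Thus
$\sim$ has at most $|H|$ classes. Let $h_1,\dots,h_k$ be a system of
representatives and put $E=J_{h_1}\cup\dots\cup J_{h_k}$. By (3) we have
$p\in I\subseteq E$.

To see that $E$ is recurrent, fix $i$ and $q\in E$. By (2) the maps
$f_ih_1,\dots,f_ih_k$ are pairwise inequivalent, so they too represent all the
classes. Hence $q\in J_{f_ih_j}$ for some $j$. Eventually we have both
$q\le_Pf_i(h_j(x_m))$ and, by (1), $h_j(x_m)\in E$. Therefore
$q\in\dn f_i(E)$.
\end{proof}

We will remove such large sets from $P$ one after another. The next lemma shows
that this cannot go on forever.

\begin{lemma}\label{stop}
Given a sequence of separating maps, there is no sequence
$P_0\supseteq P_1\supseteq\cdots$ of nonempty constructible sets such that
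$P_n\red P_n\setminus P_{n+1}$ for every $n$.
\end{lemma}
\begin{proof}
Suppose there is one, and let $E_n=P_n\setminus P_{n+1}$. Let $D$ be minimal
among the downsets such that $P_n\red D$ for some $n$. Fix such an $n$ and a
witness $H\subseteq G$ with $k$ elements. Since $P_n$ is nonempty, so is $D$.

For $g\in H$ and $n\le m\le n+k$ choose a constructible $V_{g,m}$ with
$g^{-1}(V_{g,m})=E_m$. By Lemma \ref{homog} there is $p\in D$ such that
$D\cap\up p$ is contained in or disjoint from each $V_{g,m}$. If
$g^{-1}(D\cap\up p)$ meets $E_m$, then $D\cap\up p\subseteq V_{g,m}$, and so
$g^{-1}(D\cap\up p)\subseteq E_m$. The $k+1$ sets $E_n,\dots,E_{n+k}$ are
pairwise disjoint. Hence one of them, say $E_m$, meets none of the $k$ sets
$g^{-1}(D\cap\up p)$. As $E_m\subseteq P_n$, the set $H$ witnesses
$E_m\red D\setminus\up p$. Then $P_m\red E_m\red D\setminus\up p$, against the
minimality of $D$.
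\end{proof}

We now define the list of linear extensions. Identify $x\in P$ with the
characteristic function of $\dn\{x\}$. The lexicographic order of $2^\N$ then
induces a linear extension $\le_{\mathrm{lex}}$ of $P$.

\begin{definition}
Let $\sigma=\langle D_0,\dots,D_{k-1}\rangle$ be a finite sequence of codes for
downsets. For $x\in P$ let $\ell_\sigma(x)$ be the least $i$ with $x\in D_i$,
or $k$ if there is none. The linear extension $Q_\sigma$ orders $P$ by the
value of $\ell_\sigma$, breaking ties by $\le_{\mathrm{lex}}$. We put
$P_\sigma=P\setminus\bigcup_{i<k}D_i$.
\end{definition}

\begin{lemma}\label{sep}
Every quasi-embedding $f:Q_\sigma\to P$ is a separating map of $P$.
\end{lemma}
\begin{proof}
Let $S$ be an initial segment of $Q_\sigma$. Since $f$ is a quasi-embedding,
$S=f^{-1}(\dn f(S))$, and $\dn f(S)$ is constructible. Preimages commute with
Boolean operations, so it suffices to show that each cone $\up q$ is a finite
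Boolean combination of initial segments of $Q_\sigma$. Partition $P$ according
to the value of $\ell_\sigma(x)$ and to the set
$\dn\{x\}\cap\{0,\dots,q\}$. There are finitely many classes, each is convex in
$Q_\sigma$, and $\up q$ is a union of classes.
\end{proof}

\begin{theorem}\label{noseq}
\ACA\ proves that if $P$ is a wpo there is no sequence $(f_\sigma)$ such that,
for every $\sigma$, $f_\sigma$ is a quasi-embedding of $Q_\sigma+1$ into $P$.
\end{theorem}
\begin{proof}
Suppose $(f_\sigma)$ is such a sequence. For each $\sigma$ let $E(\sigma)$ be
the largest downset $E$ of the wpo $P_\sigma$ such that
$E\subseteq\dn f_\tau(E)$ for every $\tau$ extending $\sigma$. Then
$(P\setminus P_\sigma)\cup E(\sigma)$ is a downset of $P$. Its least code
$d(\sigma)$ is arithmetically definable, so the function $d$ exists. By
primitive recursion let $\sigma_0$ be empty and
$\sigma_{n+1}=\sigma_n\conc\langle d(\sigma_n)\rangle$. Write
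$P_n=P_{\sigma_n}$ and $E_n=E(\sigma_n)$, so that $P_{n+1}=P_n\setminus E_n$.

We prove by arithmetical induction on $n$ that
\begin{equation}\label{inv}
f_\tau(P_n\cup\{\infty\})\subseteq P_n\qquad
\text{for every $\tau$ extending $\sigma_n$.}
\end{equation}
This is trivial for $n=0$. Let $\tau$ extend $\sigma_{n+1}$ and let
$y\in P_{n+1}\cup\{\infty\}$. By the induction hypothesis $f_\tau(y)\in P_n$.
If $f_\tau(y)\in E_n$, then $f_\tau(y)\le_Pf_\tau(x)$ for some $x\in E_n$, and
so $y\le x$ in $Q_\tau+1$. This is impossible, because $\ell_\tau(x)=n$, while
$y=\infty$ or $\ell_\tau(y)>n$. Hence $f_\tau(y)\in P_{n+1}$.

By \eqref{inv} each $P_n$ is nonempty, and the maps $f_\tau$ with $\tau$
extending $\sigma_n$ restrict to maps of the wpo $P_n$ to itself. The
constructible subsets of this wpo are the intersections with $P_n$ of the
constructible subsets of $P$. So the restrictions are separating by Lemma
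\ref{sep}, and their largest recurrent downset is $E_n$. Lemma \ref{key},
applied to $P_n$, shows that $P_n\red E_n$. This remains true when $\red$ is
computed in $P$ from all the maps $f_\tau\res P$. As $n$ is arbitrary, we have
contradicted Lemma \ref{stop}.
\end{proof}

\begin{theorem}\label{forward}
\SAC\ proves \LLE. In fact it proves that for every wpo some $Q_\sigma$ is a
longest linear extension.
\end{theorem}
\begin{proof}
Otherwise, by Lemma \ref{quasi}, for every $\sigma$ there is a quasi-embedding
of $Q_\sigma+1$ into $P$. By $\Sigma^1_1$ choice there is a sequence of such
maps, contrary to Theorem \ref{noseq}.
\end{proof}

Each $Q_\sigma$ is computable from $P$, so this also gives a new proof of the
result of \cite{Mon07} quoted in the introduction.

\section{\LLE\ implies \ACA}\label{s:ACA}

We start from the linear order that Marcone and Shore use for the same purpose.
The following is part of \cite[Lemma 4.2]{MS}, relativized to a set $X$.

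\begin{lemma}\label{L}
\RCA\ proves that if the jump of $X$ does not exist, then there is a well-order
$L$ with the following properties. Each element has finitely many predecessors
or finitely many successors, there are infinitely many elements of each kind,
and having finitely many predecessors is a $\Sigma^0_1$ property.
\end{lemma}

\begin{theorem}\label{toACA}
\RCA\ proves that if $A\oplus(\om+\om)$ has a longest linear extension whenever
it is a wpo and $A$ is linear, then \ACA\ holds.
\end{theorem}
\begin{proof}
Suppose \ACA\ fails and take $L$ as in Lemma \ref{L}. We write $x\in D$ when
$x$ has finitely many predecessors, and $x\in U$ otherwise. The class $U$ is
nonempty and has no least element. Since $L$ is a well-order, $U$ is not a set.

Let $A=\sum_{x\in L}A_x$, where the \emph{block} $A_x$ is $\{x\}$ if $x\in U$,
and is a copy of $\om^2$ with least element $x$ if $x\in D$. The order $A$
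exists, because the additional elements of $A_x$ can be tagged with the least
witness for $x\in D$. It is a well-order: a descending sequence either ends
inside one block or yields a descending sequence in $L$. Let $B$ be
$b_0<b_1<\dots<c_0<c_1<\cdots$. By the pigeonhole principle for two colors,
$P=A\oplus B$ is a wpo. We show that no linear extension $Q$ of $P$ is longest.
Bounded $\Sigma^0_1$ comprehension will be used without mention.
\smallskip

\textbf{Case I.} Some element of $B$ lies above some $u\in U$ in $Q$.

Only finitely many elements of $A$ follow $u$, so there is a greatest $v\in A$
which lies below an element of $B$. Then $Q=Q'+\{v\}+B'+F$, where $B'$ is a
nonempty final segment of $B$ and $F\subseteq A$ is finite. The order
$R=Q'+B'+\{v\}+F$ is a linear extension of $P$. Since $1+B'\cong B'$ and
$F+1\cong1+F$, we have $Q+1\cong R$.
\smallskip

\textbf{Case II.} All of $B$ lies below all of $U$ in $Q$.

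The set $\set{x\in L}{c_0<_Qx}$ contains $U$ and cannot equal it. So $c_0<_Qx$
for some $x\in D$. We will embed $Q$ into a shuffle $S$ of a copy of $A$ and a
copy of $\om$. This suffices, because $Q+1\preceq S+\om$ and $S+\om$ is
isomorphic to a linear extension of $P$. Notice that if
$T=\set{b_l}{l\ge k}$ for some $k$, then $B\setminus T\cong\om$.

\textbf{Subcase IIa.} For some $k$, the set $T=\set{b_l}{l\ge k}$ is convex in
$Q$.

The final segment $A'=\set{a\in A}{b_k<_Qa}$ contains $x$. So it meets a first
block $A_y$, and $y\in D$. Thus $A'$ begins with a nonempty final segment of
$\om^2$, and $\om+A'\cong A'$. It follows that $Q\res(A\cup T)\cong A$, and we
can take $S=Q$.

\textbf{Subcase IIb.} For every $k$ some element of $A$ lies between $b_k$ and
a later $b_l$.

The elements of $A$ which lie below some $b_l$ form a nonempty $\Sigma^0_1$
initial segment of $A$. This segment has no greatest element and lies below
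$x$. So it meets a last block, which is a copy of $\om^2$. By $\Sigma^0_1$
induction its intersection with that block is either all of $\om^2$, or
$\om\cdot(i+1)$ for some $i$. Hence it has a final segment $Y$ which is a set
isomorphic to $C\cdot\om$, where $C$ is $\om$ or $1$.

Let $T=\set{b_l}{\min Y<_Qb_l}$. Then $Y\cup T$ is convex in $Q$, and both $Y$
and $T$ are cofinal in it. Call \emph{markers} the elements of $T$ and the
first elements of the copies of $C$ in $Y$. For $p\in Y\cup T$ the number
$r(p)$ of markers $\le_Qp$ is finite. It can be computed by searching for a
marker of each kind above $p$. Let $\gamma(p)$ be the position of $p$ in its
copy of $C$ if $p\in Y$, and $0$ if $p\in T$.

If $p<_Qq$ and $r(p)=r(q)$, then $q$ is not a marker, and $p$ is either in $T$
or in the same copy of $C$ as $q$. In both cases $\gamma(p)<\gamma(q)$. So
$p\mapsto(\gamma(p),r(p))$ embeds $Q\res(Y\cup T)$ into $C\cdot\om\cong Y$.
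Extending this map by the identity, we embed $Q$ into
$S=Q\res(P\setminus T)$.
\end{proof}

\section{\LLE\ implies \SAC}\label{s:AC}

A failure of choice will give us a sequence of well-orders, each much longer
than the sum of all later ones. With such a sequence at hand, a longest linear
extension has to solve infinitely many instances of $\Sigma^1_1$ separation at
once. All the well-orders we need come from the following lemma.

\begin{lemma}\label{trees}
\ACA\ proves the following. Let $(T_i)$ be a sequence of trees and $\to$ a
binary relation on $\N$. Suppose there is no sequence $(i_k,Z_k)_{k\in\N}$ such
that, for all $k$, $i_k\to i_{k+1}$ and $Z_k$ is a path through $T_{i_k}$. Then
there is a sequence $(X_i)$ of nonempty well-orders such that
\[
\Bigl(\sum_{j\,:\,i\to j}X_j\Bigr)+1\preceq X_i
\qquad\text{whenever $T_i$ has a path.}
\]
\end{lemma}
\begin{proof}
We define trees $S_i$. A node of length $n$ is specified by a walk
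$i=i_0\to i_1\to\dots\to i_n$ together with a node $\tau_k\in T_{i_k}$ of
length $n-k$ for each $k<n$. It is the sequence
$\langle a_0,\dots,a_{n-1}\rangle$, where
\[
a_m=(\tau_0(m),\tau_1(m-1),\dots,\tau_m(0),i_{m+1})\in\N^{m+2}.
\]
By hypothesis $S_i$ has no path. Let $X_i$ be the Kleene--Brouwer order of
$S_i$, with the entries in position $m$ compared by the lexicographic
well-order of $\N^{m+2}$. Then $X_i$ is a well-order, since the entries of a
descending sequence would stabilize one after another and produce a path.

Let $Z$ be a path through $T_i$. For $i\to j$, map $S_j$ into $S_i$ by
\[
\langle a_0,\dots,a_{n-1}\rangle\mapsto
\langle (Z(0),j),\ Z(1)\conc a_0,\ \dots,\ Z(n)\conc a_{n-1}\rangle .
\]
Each of these maps preserves the Kleene--Brouwer order. Their ranges are
arranged in the order of the indices $j$, and all lie below the root of $S_i$.
\end{proof}

By \emph{finite choice} we mean the statement that if each of the trees
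$T_0,\dots,T_{N-1}$ has a path, then there is a sequence $(Z_i)_{i<N}$ with
$Z_i$ a path through $T_i$. It follows at once from $\Sigma^1_1$ induction. We
can also obtain it from \LLE.

\begin{lemma}\label{finite}
\ACA\ proves that \LLE\ for disjoint unions of finitely many linear orders
implies finite choice.
\end{lemma}
\begin{proof}
Let $T_0,\dots,T_{N-1}$ be a counterexample, so that $N\ge2$, and read indices
modulo $N$. Lemma \ref{trees} applies to the relation $i\to i+1$, since any $N$
consecutive terms of a walk include every index. Put $A_i=\om^{X_i}$. Then
$A_{i+1}+1\preceq A_i$ for every $i$.

By the pigeonhole principle $P=\bigoplus_{i<N}A_i$ is a wpo. Let $Q$ be any
linear extension of $P$. Some $A_i$ is cofinal in $Q$, and by Lemma
\ref{absorb} there is an embedding of $Q\res(A_i\cup A_{i+1})$ into $A_i$.
Extend it by the identity on the other components, and send $\infty$ to an
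element of $A_{i+1}$. The result is a quasi-embedding of $Q+1$ into $P$. By
Lemma \ref{quasi}, $Q$ is not longest.
\end{proof}

\begin{lemma}\label{pairs}
\ACA\ proves the following. Let $\varphi_0(n)$ and $\varphi_1(n)$ be
$\Sigma^1_1$ formulas which never hold together. There are nonempty well-orders
$Y_{n,e}$ \textup{(}$n\in\N$, $e<2$\textup{)} and an infinite well-order $W$
such that $Y_{n,e}+1\preceq W$ uniformly in $n$ and $e$, and such that
$\varphi_e(n)$ implies $Y_{n,1-e}+1\preceq Y_{n,e}$.
\end{lemma}
\begin{proof}
Let $T_{n,e}$ be a tree which has a path if and only if $\varphi_e(n)$ holds.
Lemma \ref{trees}, applied to the relation $(n,e)\to(n,1-e)$, gives the orders
$Y_{n,e}$. Let $W=\sum_n(Y_{n,0}+Y_{n,1})$.
\end{proof}

\begin{theorem}\label{toAC}
\ACA\ proves that finite choice and \LLE\ for disjoint unions of two linear
orders together imply \SAC.
\end{theorem}
\begin{proof}
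Suppose that each $T_n$ has a path but there is no sequence of paths. Let
$T'_n$ be a tree whose paths code the tuples of paths through $T_0,\dots,T_n$.
By finite choice each $T'_n$ has a path. A sequence of paths through infinitely
many of the $T'_n$ would give a sequence of paths through all the $T_n$. So
Lemma \ref{trees} applies to $(T'_n)$ and the relation $<$. It gives nonempty
well-orders $X_n$ such that $(\sum_{m>n}X_m)+1\preceq X_n$ for every $n$.

We will prove $\Sigma^1_1$ separation. This yields \ATR, hence \SAC, and so a
contradiction. Given $\varphi_0$ and $\varphi_1$, take $Y_{n,e}$ and $W$ from
Lemma \ref{pairs} and let
\[
A_{n,e}=\om^{W\cdot X_n+Y_{n,e}}.
\]
By Lemma \ref{exp},
\begin{equation}\label{gap}
\varphi_e(n)\quad\text{implies}\quad A_{n,1-e}+1\preceq A_{n,e}.
\end{equation}
Fix $n$ and let $X=\sum_{m>n}X_m$. For $m>n$ and $e'<2$ we have
$W\cdot X_m+Y_{m,e'}\preceq W\cdot(X_m+1)\preceq W\cdot X$, uniformly in $m$.
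Moreover $W\cdot X+2\preceq W\cdot(X+1)\preceq W\cdot X_n$. Therefore, for all
$e,e'<2$,
\begin{equation}\label{tail}
\Bigl(\sum_{m>n}A_{m,e'}\Bigr)+1\preceq\om^{W\cdot X}\cdot\om+1
\preceq\om^{W\cdot X+2}\preceq A_{n,e}.
\end{equation}

Let $L_e=\sum_nA_{n,e}$, and let $Q$ be a longest linear extension of the wpo
$P=L_0\oplus L_1$. We claim that if $\varphi_e(n)$ holds, then
$A_{n,1-e}\le^*A_{n,e}$ fails in $Q$. Since $\le^*$ is total, it will follow
that the arithmetical set $\set{n}{A_{n,0}\le^*A_{n,1}}$ separates $\varphi_0$
from $\varphi_1$.

By symmetry take $e=0$, and suppose that $\varphi_0(n)$ holds and
$A_{n,1}\le^*A_{n,0}$. Let $m\le n$ be least with $A_{n,1}\le^*A_{m,0}$. Then
$A_{n,1}+1\preceq A_{m,0}$, by \eqref{gap} if $m=n$ and by \eqref{tail} if
$m<n$. By the choice of $m$, some nonempty final segment $B$ of $A_{n,1}$ lies
above $\sum_{k<m}A_{k,0}$ in $Q$. Hence
\[
Q\res(L_0\cup B)=\sum_{k<m}A_{k,0}+Q\res(A_{m,0}\cup B)+\sum_{k>m}A_{k,0}.
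\]
The middle summand embeds into $A_{m,0}$ by Lemma \ref{absorb}. So
$Q\res(L_0\cup B)\preceq L_0$.

On the other hand, \eqref{tail} and Lemma \ref{exp}(c) give
$(\sum_{k>n}A_{k,1})+1\preceq A_{n,1}\preceq B$. Using the identity on the part
of $L_1$ which precedes $B$, we get $(L_1\setminus B)+1\preceq L_1$. The union
of the two embeddings is a quasi-embedding of $Q+1$ into $P$, because no
element of $L_0$ is comparable in $P$ with an element of $L_1$. By Lemma
\ref{quasi} this contradicts the choice of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$ is Theorem \ref{forward}, and $(2)\Rightarrow(3)$ is
trivial. From (3) we obtain \ACA\ by Theorem \ref{toACA}, finite choice by
Lemma \ref{finite}, and then (1) by Theorem \ref{toAC}. Only Lemma \ref{finite}
uses more than two linear orders, and $\Sigma^1_1$ induction can replace it.
\end{proof}

\section{\ULE\ implies \ATR}\label{s:ATR}

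We use the pairs of Lemma \ref{pairs} again. In place of the decreasing
sequence $(X_n)$ we now take an antichain of well-orders, as in
\cite[\S5]{MS}.

\begin{theorem}\label{toATR}
\RCA\ proves that \ULE\ for unions of two chains implies \ATR.
\end{theorem}
\begin{proof}
Undominated extensions are longest, so Theorem \ref{toACA} gives \ACA. Suppose
\ATR\ fails. By Theorem \ref{known} there are $\Sigma^1_1$ formulas
$\varphi_0,\varphi_1$ which violate separation, and well-orders $I_n$ with
$I_n\npreceq I_m$ whenever $n\ne m$. Take $Y_{n,e}$ and $W$ from Lemma
\ref{pairs} and let
\[
A_{n,e}=\om^{W\cdot I_n+Y_{n,e}},\qquad P=\sum_n(A_{n,0}\oplus A_{n,1}).
\]
As before, \eqref{gap} holds. The order $P$ is the union of two well-ordered
chains, and hence is a wpo. Let $Q$ be an undominated linear extension of $P$.
Then $Q=\sum_nQ_n$, where $Q_n$ is a shuffle of $A_{n,0}$ and $A_{n,1}$.

We first show that
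\begin{equation}\label{rigid}
A_{n,e}\npreceq Q_m\qquad\text{whenever }m\ne n.
\end{equation}
By Lemma \ref{absorb} we have $Q_m\preceq\om^{W\cdot(I_m+1)}$. So
$A_{n,e}\preceq Q_m$ would give, by Lemma \ref{exp}(a), an embedding of
$W\cdot I_n+1$ into $W\cdot(I_m+1)$. Consider the point $\infty$ and the first
points of the copies of $W$ in $W\cdot I_n$. No two of them are sent into the
same copy of $W$, because $W+1\npreceq W$. Hence $I_n+1\preceq I_m+1$ and
$I_n\preceq I_m$, a contradiction.

Now suppose that $\varphi_e(n)$ holds and that $A_{n,e}$ is cofinal in $Q_n$.
Then $Q_n\preceq A_{n,e}$ by \eqref{gap} and Lemma \ref{absorb}. Let $R$ be the
linear extension of $P$ obtained from $Q$ by replacing $Q_n$ with
$A_{n,e}+A_{n,1-e}$. Then $Q\preceq R$, and therefore $R\preceq Q$. Writing
$Q'=\sum_{m\le n}Q_m$ and $Q''=\sum_{m>n}Q_m$, we obtain
\[
Q'+A_{n,1-e}+Q''\preceq R\preceq Q'+Q''.
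\]
Since $Q'+1\npreceq Q'$, the composite embedding sends $A_{n,1-e}$ into $Q''$.
The image is bounded, because $Q''$ is nonempty. By Lemma \ref{exp}(c),
$A_{n,1-e}\preceq Q_m$ for some $m>n$, against \eqref{rigid}.

Thus $\varphi_e(n)$ implies that $A_{n,e}$ is not cofinal in $Q_n$. At least
one of $A_{n,0}$ and $A_{n,1}$ is cofinal in $Q_n$. So
$\set{n}{A_{n,1}\text{ is cofinal in }Q_n}$ separates $\varphi_0$ from
$\varphi_1$, a contradiction.
\end{proof}

\begin{theorem}\label{copies}
\RCA\ proves that \MLE\ for the orders $L\oplus L$ with $L$ linear implies
\ATR.
\end{theorem}
\begin{proof}
The proof of \cite[Theorem 4.3]{MS} applies \MLE\ only to an order of this
form, so we have \ACA. Suppose \ATR\ fails, and let $I_0,I_1$ be well-orders
neither of which embeds into the other. In particular both are nonempty. Put
$X=\om^{I_0}$, $Y=\om^{I_1}$, $A=\om^X$, $B=\om^Y$ and $L=A+B$. Let $Q$ be a
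maximal linear extension of $L\oplus L$. We say that $S,T\subseteq Q$ \emph{end
together} if $S\le^*T\le^*S$.

We claim that the range of any embedding of $A$ into $Q$ ends together with one
of the two given copies of $A$. Otherwise some nonempty final segment $S$ of
the range meets each of these copies in a bounded subset of that copy. Since
$X$ has no greatest element, there is a proper initial segment $Z$ of $X$ such
that $S$ is a shuffle of two orders which embed into $\om^Z+\om^Y$. By Lemmas
\ref{exp} and \ref{absorb} we have $A\preceq S\preceq\om^{Z+Y+1}$, and so
$X\preceq Z+Y+1$. Then $X$ embeds into $Z$, into $Y$ or into $1$. The first and
the last are impossible, and the second gives $I_0\preceq I_1$. This proves the
claim. The same argument applies to $B$.

Both $A+A+B+B$ and $A+B+A+B$ are shuffles of two copies of $L$, so both embed
into $Q$. By the claim, the first embedding shows that both given copies of $A$
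end strictly before both given copies of $B$. The second shows that a given
copy of $B$ ends strictly before a given copy of $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
\ATR\ proves \MLE\ by Theorems \ref{forward} and \ref{known}(a), and \MLE\
implies (2), (3) and (4). Clearly (2) implies (3). The implications from (3)
and from (4) to (1) are Theorems \ref{toATR} and \ref{copies}.
\end{proof}

\section{Longest chains do not follow from \SAC}\label{s:chains}

Wolk (\cite{Wolk}) proved that every wpo contains a chain of largest order
type. Marcone and Shore (\cite[Theorem 1.6]{MS}) showed that the existence of a
chain into which all others embed is, like \MLE, equivalent to \ATR. Call a
chain $C$ in $P$ \emph{longest} if $C+1$ embeds into no chain of $P$. With this
reading the theorems of Wolk and of de Jongh and Parikh are no longer
equivalent. The proof adapts a diagonalization of Marcone, Montalb\'an and
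Shore (\cite[\S3]{MMS}).

\begin{theorem}\label{chains}
In \HYP\ there is a wpo with no longest chain. Hence $\RCA+\LLE$ does not prove
that every wpo has a longest chain.
\end{theorem}
\begin{proof}
We use standard hyperarithmetic theory (\cite{Sacks}). By $\Pi^1_1$
uniformization there is a list $(\psi_e)$ of partial functions, with uniformly
$\Pi^1_1$ graphs, which includes all total hyperarithmetic functions. The set
$S=\set{(n,i)}{(\exists e<n)\,\psi_e(n)=i}$ is $\Pi^1_1$. Let $T_{n,i}$ be
uniformly computable trees such that $T_{n,i}$ is well founded if and only if
$(n,i)\in S$. Fix a computable tree $T$ which has a path but no hyperarithmetic
path. Let $H_{n,i}$ be the Kleene--Brouwer order of the tree of pairs of nodes
of equal length from $T_{n,i}$ and $T$.

No $H_{n,i}$ has a hyperarithmetic descending sequence, and $H_{n,i}$ is a
well-order if and only if $(n,i)\in S$. When $(n,i)\notin S$, it has an initial
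segment of type $\om_1^{\mathrm{CK}}$ (\cite{Harrison}). In that case every
hyperarithmetic well-order is hyperarithmetically isomorphic to one of its
initial segments.

The order $P=\sum_n\bigoplus_{i\le n}H_{n,i}$ is a wpo in \HYP. Let $C$ be a
hyperarithmetic chain in $P$. For each $n$, $C$ meets at most one $H_{n,i}$.
Let $g(n)$ be this $i$, or $0$ if there is none. Then $g=\psi_e$ for some $e$,
and $(n,g(n))\in S$ for all $n>e$. Write $C=C'+C''$, where $C''$ is the part of
$C$ in the summands with $n>e$. Then $C''$ is a hyperarithmetic well-order. At
most $e+1$ of the $e+2$ numbers $i\le e+1$ satisfy $(e+1,i)\in S$. For any
other such $i$, the order $C+1$ embeds hyperarithmetically into the chain
$C'+H_{e+1,i}$.

The last assertion follows because \HYP\ satisfies \SAC, and hence \LLE.
\end{proof}

We have not determined the exact strength of the existence of longest chains.
Two questions about disjoint unions of two linear orders also remain open:
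whether \LLE\ for these orders implies \SAC\ without extra induction, and
whether \ULE\ for these orders implies \ATR.

\begin{thebibliography}{MMS12}

\bibitem[BGS23]{BGS} J.~S. Barnes, J.~L. Goh and R.~A. Shore, \emph{Halin's
infinite ray theorems: complexity and reverse mathematics}, arXiv:2308.14287.

\bibitem[BG08]{BG} A.~Blass and Y.~Gurevich, \emph{Program termination and well
partial orderings}, ACM Trans. Comput. Log. 9 (2008), Art.~18.

\bibitem[CMS04]{CMS} P.~Cholak, A.~Marcone and R.~Solomon, \emph{Reverse
mathematics and the equivalence of definitions for well and better
quasi-orders}, J. Symbolic Logic 69 (2004), 683--714.

\bibitem[dJP77]{JP} D.~H.~J. de Jongh and R.~Parikh, \emph{Well-partial
orderings and hierarchies}, Indag. Math. 39 (1977), 195--207.

\bibitem[FH90]{FH} H.~M. Friedman and J.~L. Hirst, \emph{Weak comparability of
well orderings and reverse mathematics}, Ann. Pure Appl. Logic 47 (1990),
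11--29.

\bibitem[Har68]{Harrison} J.~Harrison, \emph{Recursive pseudo-well-orderings},
Trans. Amer. Math. Soc. 131 (1968), 526--543.

\bibitem[Hir94]{Hirst} J.~L. Hirst, \emph{Reverse mathematics and ordinal
exponentiation}, Ann. Pure Appl. Logic 66 (1994), 1--18.

\bibitem[KT90]{KT} I.~K\v{r}\'{\i}\v{z} and R.~Thomas, \emph{Ordinal types in
Ramsey theory and well-partial-ordering theory}, in Mathematics of Ramsey
Theory, Springer, 1990, 57--95.

\bibitem[Mar20]{Marcone} A.~Marcone, \emph{The reverse mathematics of wqos and
bqos}, in Well-Quasi Orders in Computation, Logic, Language and Reasoning,
Springer, 2020; arXiv:1707.08365.

\bibitem[MMS12]{MMS} A.~Marcone, A.~Montalb\'an and R.~A. Shore,
\emph{Computing maximal chains}, Arch. Math. Logic 51 (2012), 651--660.

\bibitem[MS11]{MS} A.~Marcone and R.~A. Shore, \emph{The maximal linear
extension theorem in second order arithmetic}, Arch. Math. Logic 50 (2011),
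543--564; arXiv:1009.1528.

\bibitem[Mon06]{Mon06} A.~Montalb\'an, \emph{Indecomposable linear orderings
and hyperarithmetic analysis}, J. Math. Log. 6 (2006), 89--120.

\bibitem[Mon07]{Mon07} A.~Montalb\'an, \emph{Computable linearizations of
well-partial-orderings}, Order 24 (2007), 39--48.

\bibitem[Nee11]{Nee} I.~Neeman, \emph{Necessary use of $\Sigma^1_1$ induction
in a reversal}, J. Symbolic Logic 76 (2011), 561--574.

\bibitem[PS06]{PS} M.~Pouzet and N.~Sauer, \emph{From well-quasi-ordered sets
to better-quasi-ordered sets}, arXiv:math/0601119.

\bibitem[Sac90]{Sacks} G.~E. Sacks, \emph{Higher Recursion Theory}, Springer,
1990.

\bibitem[Sho93]{Shore} R.~A. Shore, \emph{On the strength of Fra\"\i ss\'e's
conjecture}, in Logical Methods, Birkh\"auser, 1993, 782--813.

\bibitem[Sim09]{Sim} S.~G. Simpson, \emph{Subsystems of Second Order
Arithmetic}, second edition, Cambridge University Press, 2009.

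\bibitem[Wol67]{Wolk} E.~S. Wolk, \emph{Partially well ordered sets and partial
ordinals}, Fund. Math. 60 (1967), 175--186.

\end{thebibliography}

\end{document}
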